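\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact exponent of universal ordered trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given $n$ and $h$, we ask for the smallest ordered tree that contains every ordered tree of height $h$ with at most $n$ leaves. Such universal trees underlie progress measures and separating automata for parity games.

Let $Q=(eh/\lg n)^{\lg n}$, and let $h$ grow faster than $\lg n$ but more slowly than any power of $n$. The minimum number of leaves was known to lie between $n^{-o(1)}Q$ and $n^{1+o(1)}Q$. We show that it is $n^{\gamma+o(1)}Q$, where
$$\gamma=\max_{0\le p<1}\left(p+\lg\frac{\Gamma(1-p/2)^2}{\Gamma(1-p)}\right)\approx 0.268 .$$
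\begin{itemize}
\item
For the lower bound, we refine a count of regular trees, by putting random prices on left and right turns.
\item
For the upper bound, we build a universal tree out of uniformly random binary trees. It is smaller than the tree of Jurdzi\'nski and Lazi\'c by a factor of about $n^{0.73}$.
\end{itemize}
\end{abstract}

\section{Introduction and Motivation}
We study rooted ordered trees whose leaves all have the same depth. A tree $t$ {\em embeds} in a tree $U$ of the same height if $t$ can be obtained from $U$ by deleting nodes, keeping the root and the order of siblings. We call $U$ {\em $(n,h)$-universal} if every tree of height $h$ with at most $n$ leaves embeds in it. The problem is to find $\opt(n,h)$, the least number of leaves of such a tree.

The problem comes from parity games with $n$ vertices and $2h$ priorities. Any universal tree gives a value iteration algorithm whose running time is proportional to the size of the tree~\cite{Fij}. The smallest safety automata that strongly separate the plays of the two players have the size of the smallest universal trees~\cite{CDFJLP}. These trees are also used for strategy iteration~\cite{KL}, for translating alternating automata~\cite{DJL}, and for Streett and Emerson--Lei games~\cite{HJP}. Polynomial time algorithms for parity games have recently been announced (see~\cite{Poly}), but they do not bear on the value of $\opt(n,h)$.

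Jurdzi\'nski and Lazi\'c~\cite{JL} constructed universal trees of quasi-polynomial size. Fijalkow~\cite{Fij} and Czerwi\'nski et al.~\cite{CDFJLP} proved a quasi-polynomial lower bound. In the form given in~\cite{CDFJLP}, the bounds are\footnote{Throughout, $\lg$ is the logarithm to base $2$.}
$$\binom{\lfloor\lg n\rfloor+h-1}{h-1}\ \le\ \opt(n,h)\ \le\ 2n\binom{\lceil\lg n\rceil+h+1}{h}.$$
Put $Q(n,h)=(eh/\lg n)^{\lg n}$. For $h=\omega(\lg n)$ and $h=n^{o(1)}$, the two sides are $n^{o(1)}Q$ and $n^{1+o(1)}Q$. Fijalkow took the lower bound as an indication that the construction of~\cite{JL} is optimal, but the polynomial gap has remained (see~\cite{CFGO}). Later work sharpened the analysis of that construction~\cite{PW} and trimmed the associated progress measures~\cite{DS}. We close the gap by showing that in this range
$$\opt(n,h)=n^{\gamma+o(1)}\,Q(n,h),$$
where
\begin{equation}
\label{gamma}
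\kappa(p)=\frac{\Gamma(1-p/2)^2}{\Gamma(1-p)}\qquad\mbox{and}\qquad
\gamma=\max_{0\le p<1}\ \lg\big(2^p\kappa(p)\big).
\end{equation}
Numerically $\gamma\approx0.268$, attained at $p\approx0.44$. So neither of the earlier bounds is tight.

The problem is related to a theorem of Lewenstein, Munro and Raman~\cite{LMR}, which sharpens a bound of~\cite{ABR}. They show that exactly $\sum_{i=1}^n\lfloor n/i\rfloor$ labels are needed to name the elements of any partition of an $n$ element set so that equivalence can be read from the labels. This many suffice because the $i$-th largest class has at most $n/i$ elements. They are necessary because each partition into equal classes forces some labels of its own. A partition is an unordered tree of height two, and the same count for greater heights is essentially the lower bound of~\cite{Fij,CDFJLP}.

In Section~\ref{lower} we make a count of regular trees sensitive to order. A regular tree no longer counts as one unit, but according to the cost of perturbing it so that it ceases to embed. This gives the lower bound. In Section~\ref{templates} we construct a finite object, which we call a template, that does as well as the refined count allows. In Section~\ref{upper} we turn templates into universal trees. Section~\ref{concl} discusses what remains open.

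\medskip\noindent
{\bf Notation} The {\em level} of a node is the height of the subtree rooted there, so leaves are on level $0$. We write $|t|$ for the number of leaves of $t$, and $t\preceq U$ if $t$ embeds in $U$. The tree whose root has the single child $A$ is $[A]$. For trees $A$ and $B$ of the same positive height, $AB$ is the tree whose root has the children of $A$ followed by those of $B$. We allow the empty tree, with $[\emptyset]=\emptyset$. Both operations are monotone under $\preceq$.

\section{Lower bound from priced regular trees}
\label{lower}
Call a tree {\em regular} if nodes on the same level have the same number of children. We first count the regular trees that embed in a given tree.

\begin{lemma}
\label{regular}
Exactly $|U|$ regular trees embed in a tree $U$.
\end{lemma}
\begin{proof}
This is clear for height $0$. A regular tree of positive height consists of $i\ge1$ copies of a regular tree $t$ under a root. It embeds in $U$ if and only if $t$ embeds in at least $i$ children of the root of $U$. So we are counting the pairs formed by a child and a regular tree that embeds in it. By induction there are $|U|$ of them. \qed
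\end{proof}

There are $\sum_i\lfloor n/i\rfloor$ regular trees of height two with at most $n$ leaves, so this recovers the bound of~\cite{LMR}. If the order of siblings is ignored, the count is tight for every height: let the $i$-th child of the root be universal for $\lfloor n/i\rfloor$ leaves. Any improvement must therefore use the order.

\subsection{Prices}
For a set $S$ of positive levels, let $\cube(S)$ be the regular tree with two children per node on the levels in $S$ and one child elsewhere. We name its leaves by the words $x\in\{0,1\}^{|S|}$, with $0$ for left and the highest level first.

Let $V$ be a tree in which each leaf $v$ has a {\em capacity} $\mu(v)\ge1$, and let each level $\ell$ have a number $a_\ell>0$. The {\em price} $\omega(x)$ of a leaf of $\cube(S)$ is the product over $\ell\in S$ of $a_\ell$ or $1/a_\ell$, according as $x$ turns left or right on level $\ell$. A {\em demand} is a function $f$ from the leaves of $\cube(S)$ to $[0,\infty)$. It {\em defeats} $V$ if every embedding $\varphi$ of $\cube(S)$ in $V$ has a leaf $x$ with $f(x)\ge\mu(\varphi(x))$. Let $r_S(V)$ be the least {\em cost} $\sum_x\omega(x)f(x)$ of a demand that defeats $V$. In particular, $r_S(V)=0$ if the cube does not embed.

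Fix $p\in(0,1)$ attaining the maximum in (\ref{gamma}), and write $\kappa=\kappa(p)$. We choose the $a_\ell$ independently, each distributed as $a=\sqrt{(1-\theta)/\theta}$, where $\theta\in(0,1)$ has density proportional to $(\theta(1-\theta))^{-p/2}$.

\begin{lemma}
\label{identity}
For all $y,y'\ge0$, we have $\kappa\,\E\min(ay,y'/a)^p=y^p+y'^p-(y+y')^p$.
\end{lemma}
\begin{proof}
Assume $y,y'>0$, as otherwise both sides vanish. The integral of $(\theta(1-\theta))^{-p/2}$ is $\Gamma(1-p/2)^2/\Gamma(2-p)=\kappa/(1-p)$. Also
$$\min(ay,y'/a)=\sqrt{\theta(1-\theta)}\,\min\big(y/\theta,\,y'/(1-\theta)\big).$$
So with $\theta_0=y/(y+y')$, the left side equals
$$(1-p)\int_0^1\min\Big(\frac y\theta,\frac{y'}{1-\theta}\Big)^p d\theta
=y^p\big(1-\theta_0^{1-p}\big)+y'^p\big(1-(1-\theta_0)^{1-p}\big),$$
which is the right side. \qed
\end{proof}

The next lemma is the priced version of Lemma~\ref{regular}. Its induction follows Pajor's proof of the Sauer--Shelah lemma~\cite{Pajor}.

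\begin{lemma}
\label{potential}
$\sum_S\kappa^{|S|}\,\E\, r_S(V)^p\le\sum_v\mu(v)^p$, where $S$ ranges over all sets of positive levels of $V$, and $v$ over the leaves of $V$.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. For a single leaf there is equality. Let $V$ have height $\ell\ge1$. If $V=[V']$, then $r_S(V)$ is $0$ when $\ell\in S$ and is $r_S(V')$ otherwise, so we are done.

Otherwise write $V=V'V''$ with both parts nonempty. Fix $S$ with $\ell\notin S$, and put $S^+=S\cup\{\ell\}$, $y=r_S(V')$ and $y'=r_S(V'')$. An embedding of $\cube(S)$ lies in $V'$ or in $V''$. Adding demands, we get $r_S(V)\le y+y'$.

An embedding of $\cube(S^+)$ lies in $V'$, or lies in $V''$, or has its left half in $V'$ and its right half in $V''$. All embeddings of the third kind can be defeated by a demand on the left half at cost $a_\ell y$, or by a demand on the right half at cost $y'/a_\ell$. Hence, as $p<1$,
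$$r_{S^+}(V)^p\le r_{S^+}(V')^p+r_{S^+}(V'')^p+\min(a_\ell y,y'/a_\ell)^p.$$
Now $y$ and $y'$ do not depend on $a_\ell$, so Lemma~\ref{identity} gives
$$\E\big(r_S(V)^p+\kappa\, r_{S^+}(V)^p\big)\le\E\big(y^p+y'^p+\kappa\, r_{S^+}(V')^p+\kappa\, r_{S^+}(V'')^p\big).$$
Multiply by $\kappa^{|S|}$, sum over $S$, and apply induction to $V'$ and $V''$. \qed
\end{proof}

\subsection{From a cheap demand to a missing tree}
\begin{theorem}
\label{lowerthm}
For every $\eps>0$ there is a $C$ such that $\opt(n,h)\ge n^{\gamma-\eps}Q(n,h)/h^4$ whenever $n\ge C$ and $h\ge C\lg n$.
\end{theorem}
\begin{proof}
Let $U$ be $(n,h)$-universal and let $N=|U|$. Fix a small $\eta>0$. Let $\nu=3\,\E\ln^2a$, which is finite, and let $\delta=\min(\eta,\eta^2\ln2/(2\nu))$. Put
$$k=\lfloor\lg n\rfloor-3,\qquad j=\lceil\delta k\rceil,\qquad h_0=\lceil\eta h\rceil,\qquad \mu_0=(2e^{\sqrt\nu})^k.$$
If $C$ is large, then $\binom{h_0}{j}\ge(\eta h/k)^{\delta k}\ge\mu_0$. The subtrees of $U$ rooted on level $h_0$ have $N$ leaves in all. So by Lemma~\ref{regular}, some cube $J$ of height $h_0$ with $2^j$ leaves embeds in at most $N/\mu_0$ of them.

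Let $V$ be $U$ with everything below level $h_0$ removed. Give a leaf of $V$ capacity $\mu_0$ if $J$ embeds in its subtree in $U$, and capacity $1$ otherwise. Then $\sum_v\mu(v)^p\le2N$. By Lemma~\ref{potential} and two uses of Markov's inequality, there are a set $S$ of $k$ levels of $V$ and values of the $a_\ell$ such that
\begin{equation}
\label{cheap}
r_S(V)^p\le\frac{6N}{\kappa^k\binom{h-h_0}{k}}\qquad\mbox{and}\qquad\sum_{\ell\in S}\ln^2a_\ell\le\nu k.
\end{equation}

\noindent
{\bf Claim:} $r_S(V)\ge2^{(1-2\eta)k}$.

\noindent
{\bf Proof of claim:} Suppose that a demand $f$ of smaller cost defeats $V$. By the Cauchy--Schwarz inequality every price is at least $e^{-k\sqrt\nu}$, so $f(x)<\mu_0$ for all $x$. Let $X=\{x: f(x)\ge1\}$. By Hoeffding's inequality for sums of random signs, at most
$$2^k\exp\big(-(\eta k\ln2)^2/(2\nu k)\big)\le2^{(1-\delta)k}$$
leaves have price below $2^{-\eta k}$. The bound on the cost leaves room for at most $2^{(1-\eta)k}$ other leaves in $X$. Hence $|X|\le2\cdot2^{(1-\delta)k}$.

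Extend $\cube(S)$ to height $h$ by hanging $J$ from each leaf in $X$ and a path from each other leaf. The resulting tree has at most $2^k+|X|2^j\le5\cdot2^k\le n$ leaves, so it embeds in $U$. This gives an embedding $\varphi$ of $\cube(S)$ in $V$ that sends $X$ to leaves of capacity $\mu_0$. Then $f(x)<\mu(\varphi(x))$ for all $x$, a contradiction. \qed

From the claim and (\ref{cheap}), $N\ge\frac16\,2^{(\gamma-2\eta)k}\binom{h-h_0}{k}$. For large $C$ we have $h-h_0-k\ge(1-2\eta)h$. Using $k!\le e\sqrt k\,(k/e)^k$ and $\lg n-4\le k\le\lg n$, we get
$$\binom{h-h_0}{k}\ge\frac{(1-2\eta)^k}{e\sqrt k}\Big(\frac{eh}k\Big)^k\ge\frac{(1-2\eta)^k}{e\sqrt k}\cdot\frac{Q(n,h)}{h^4}.$$
The theorem follows by taking $\eta$ small and then $C$ large. \qed
\end{proof}

\section{Templates}
\label{templates}
When $h$ is much larger than $\lg n$, the expensive trees to accommodate are those that split repeatedly into nearly equal halves. The tree of~\cite{JL} has a central path, with room for one half on each side of it on every level. This costs a factor of two per split. Our saving comes from also joining such half-size trees to each other, so that each of them serves many levels. Here we study the idea in a finite model, in which levels are taken modulo an integer $M\ge2$.

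\subsection{Wings, blocks and tests}
A {\em template} of depth $0$ is a finite set of {\em slots}. A template of depth $d\ge1$ is a finite collection of wings and blocks.
\begin{itemize}
\item
A {\em wing} has a residue in $\mathbb Z_M$, a side $b\in\{0,1\}$, and a template of depth $d-1$.
\item
A {\em block} has a residue $\rho\in\mathbb Z_M$ and a full binary tree with $M$ leaves, with a template of depth $d-1$ at each leaf. Its $i$-th internal node in preorder ($1\le i<M$) has residue $\rho-i$.
\end{itemize}
Different wings and block leaves have disjoint sets of slots. Templates of equal depth can be combined by disjoint union. The {\em weight} $\wt(F)$ of a template of depth $d$ is its number of slots divided by $M^d$.

A {\em test} of depth $d$ consists of a residue $\rho(u)$ for each binary word $u$ of length less than $d$, and a set $Y\subseteq\{0,1\}^d$. Its {\em density} is $|Y|/2^d$.

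Suppose that each pair of a slot and a word of length $d$ has been declared open or closed. We define when a template of depth $d-|u|$ {\em accepts} at the word $u$. A set of slots accepts at $u$ if one of them forms an open pair with $u$. A template of positive depth accepts at $u$ if
\begin{itemize}
\item
it has a wing with residue $\rho(u)$ and side $b$ whose template accepts at $ub$, or
\item
one of its blocks has a node with residue $\rho(u)$ such that some template in the left subtree of that node accepts at $u0$, and some template in its right subtree accepts at $u1$.
\end{itemize}
A template {\em passes} the test if it accepts at the empty word when the open pairs are those whose word lies in $Y$. The construction of~\cite{JL} corresponds to using two wings for every residue, and has weight $2^d$. We aim at weight about $2^{\gamma d}$.

We measure how robustly a test is passed by the {\em strength} $\str(F,u)$. At depth $0$ it is the number of slots of $F$ if $u\in Y$, and $0$ otherwise. At positive depth it is a sum over the wings and block nodes with residue $\rho(u)$. A wing with side $b$ and template $F'$ contributes $\str(F',ub)$. A block node contributes
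$$\min\Big(\sum_{F'\ \mathrm{in\ left\ subtree}}\str(F',u0),\ \sum_{F'\ \mathrm{in\ right\ subtree}}\str(F',u1)\Big).$$
We write $\str(F)$ for the strength at the empty word.

\begin{lemma}
\label{strength}
For any choice of open pairs, if $F$ does not accept at $u$, then at least $\str(F,u)$ pairs of a slot of $F$ and a word of $Y$ are closed.
\end{lemma}
\begin{proof}
This is clear at depth $0$. Otherwise the template of every wing with residue $\rho(u)$ fails to accept, and every block node with that residue has a side on which all the templates fail. A block has at most one such node, so these templates have disjoint sets of slots. The lemma follows by induction. \qed
\end{proof}

\subsection{Random templates}
For the rest of this section, fix an integer $L\ge10$ and put $\eps=1/L$. Let $T$ be a large integer and let $M=2^{T^2}$. We define random templates $F_0,\dots,F_T$, making all choices independently.
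\begin{itemize}
\item
$F_0$ has $\sum_{i=0}^{T+1}2^iN_i$ slots, where $N_i$ is Poisson with mean $2^{1-i}$.
\item
For each residue and each side, $F_d$ has a Poisson number of wings with mean $\eps$. For each residue it has a Poisson number of blocks with mean $1/M$. The shape of each block is uniform among the full binary trees with $M$ leaves. Every wing and every block leaf gets an independent copy of $F_{d-1}$.
\end{itemize}
Thus $\E\,\wt(F_T)=2(T+2)(1+2\eps)^T$.

Let $C_i$ be the $i$-th Catalan number, and put $\pi_j=C_{j-1}2^{1-2j}$. By Stirling's formula, $\pi_j\sim j^{-3/2}/(2\sqrt\pi)$. The next lemma is a one-sided form of the known fringe distribution of random binary trees~\cite{Aldous}.

\begin{lemma}
\label{catalan}
Let $j,j'\ge1$ and $j+j'\le M$. In a uniformly random full binary tree with $M$ leaves, the expected number of nodes with $j$ leaves in the left subtree and $j'$ in the right is at least $M\pi_j\pi_{j'}$.
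\end{lemma}
\begin{proof}
Contracting the subtree at such a node gives a tree with $m=M-j-j'+1$ leaves, one of them marked. So the expectation divided by $M$ is
$$C_{j-1}C_{j'-1}\frac{m\,C_{m-1}}{M\,C_{M-1}}=C_{j-1}C_{j'-1}\binom{2m-2}{m-1}\Big/\binom{2M-2}{M-1}.$$
Consecutive central binomial coefficients have ratio less than $4$. Hence this is at least $C_{j-1}C_{j'-1}4^{m-M}=\pi_j\pi_{j'}$. \qed
\end{proof}

For a finite measure $\Lambda$ on $(0,\infty)$, we abbreviate $\Lambda([x,\infty))$ to $\Lambda(x)$. Let $\Sigma(\Lambda)$ be the sum of the points of a Poisson process with intensity $\Lambda$. A sum of $j$ independent copies of $\Sigma(\Lambda)$ is distributed as $\Sigma(j\Lambda)$. Put
$$\Psi_\Lambda(x)=\sum_{j\le M/2}\pi_j\Pr\big(\Sigma(j\Lambda)\ge x\big).$$
The function $\kappa$ of the lower bound now appears for a second time.

\begin{lemma}
\label{stable}
For each $p\in[0,1)$ there are $\Delta\ge2$ and $\tau_0\in(0,1]$, depending only on $p$ and $\eps$, with the following property. If $1/(\tau_0M)\le\tau\le\tau_0$, and $\Lambda(y)\ge\tau(x/y)^p$ for all $y\in[x/\Delta,x]$, then
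$$\Psi_\Lambda(x)^2\ge2^{-\eps}\tau/\kappa(p).$$
\end{lemma}
\begin{proof}
By scaling, assume $x=1$. First let $p>0$. Let $Z_m$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $mp\,y^{-p-1}dy$. Let $\phi(m)$ be the probability that those of its points that exceed $1/\Delta$ sum to at least $1$.

Capping all points at $1$ does not affect whether a sum reaches $1$. After capping, the tails of $j\Lambda$ dominate those of the restricted process with $m=j\tau$. The usual monotone coupling therefore gives $\Pr(\Sigma(j\Lambda)\ge1)\ge\phi(j\tau)$.

The variable $Z_m$ is $p$-stable, with $\E e^{-\xi Z_m}=\exp(-m\Gamma(1-p)\xi^p)$. So it is distributed as $m^{1/p}Z_1$. We use the formula
$$y^q=\frac q{\Gamma(1-q)}\int_0^\infty(1-e^{-\xi y})\,\xi^{-q-1}d\xi\qquad(0<q<1).$$
Taking $q=p/2$ and $y=Z_1$, and substituting for $\xi^p$, we find $\E Z_1^{p/2}=\sqrt{\pi\Gamma(1-p)}/\Gamma(1-p/2)$. Hence
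$$\int_0^\infty\Pr(Z_m>1)\,\frac{m^{-3/2}}{2\sqrt\pi}\,dm=\frac{\E Z_1^{p/2}}{\sqrt\pi}=\kappa(p)^{-1/2}.$$
By monotone convergence we can choose $\Delta$ and $0<m_0<m_1$ so that
\begin{equation}
\label{integral}
\int_{m_0}^{m_1}\phi(m)\,\frac{m^{-3/2}}{2\sqrt\pi}\,dm>2^{-\eps/2}\kappa(p)^{-1/2}.
\end{equation}
For $p=0$ take $\phi(m)=1-e^{-m}$. Again $\Pr(\Sigma(j\Lambda)\ge1)\ge\phi(j\tau)$. The integral over $(0,\infty)$ is now $1=\kappa(0)^{-1/2}$, so (\ref{integral}) can be arranged in this case too.

If $\tau_0\le1/(2m_1)$, then $\tau^{-1/2}\Psi_\Lambda(1)$ is at least the sum of $\tau^{-1/2}\pi_j\phi(j\tau)$ over $m_0\le j\tau\le m_1$. As $\tau\to0$, this sum tends to the integral in (\ref{integral}). So any small enough $\tau_0$ works. \qed
\end{proof}

We now bound the strength of $F_T$ on a single test. The proof follows the tail of its distribution as it moves outward with the depth, as in the usual comparison arguments for travelling waves.

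\begin{lemma}
\label{onetest}
If $T$ is large, then for every test of depth $T$ and density at least $\eps^2/2$,
$$\Pr\big(\str(F_T)\ge2^{T+1}\big)\ge2^{-(\gamma+3\eps)T}.$$
\end{lemma}
\begin{proof}
For a word $u$ of length $T-d$, the strength $\str(F_d,u)$ is a sum of a Poisson number of independent contributions. So it is distributed as $\Sigma(\Lambda_u)$, where $\Lambda_u(x)$ is the expected number of contributions that are at least $x$.

For $d=0$ and $u\in Y$, we have $\Lambda_u(x)\ge\min(1,1/x)$ for $x\le2^{T+1}$. For $d\ge1$, Lemma~\ref{catalan} shows that on average at least $\pi_j\pi_{j'}$ block nodes have residue $\rho(u)$ and subtrees with $j$ and $j'$ leaves, whenever $j+j'\le M$. The two sides of such a node are independent. Counting first the block nodes and then the wings, we get
\begin{equation}
\label{step}
\Lambda_u(x)\ge\Psi_{\Lambda_{u0}}(x)\,\Psi_{\Lambda_{u1}}(x),\qquad
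\Lambda_u(x)\ge\frac\eps2\min\big(1,\Lambda_{ub}(x)\big)\quad(b=0,1).
\end{equation}

Take $\Delta$ and $\tau_0$ that work in Lemma~\ref{stable} for all $p\in\{0,\eps,\dots,1-\eps\}$. Let $g$ be the continuous function that equals $1$ on $(0,1]$, is proportional to $x^{-i\eps}$ on $[\Delta^{i-1},\Delta^i]$ for $1\le i<L$, and is proportional to $1/x$ on $[\Delta^{L-1},\infty)$. Then
$$\min(1,1/x)\le g(x)\le\Delta^L\min(1,1/x).$$
Moreover, each $x>0$ has a $p\in\{0,\eps,\dots,1-\eps\}$ such that
\begin{equation}
\label{slope}
g(y)\ge g(x)(x/y)^p\ \mbox{ for }y\in[x/\Delta,x],\qquad g(x/2)\le2^{p+\eps}g(x).
\end{equation}
Indeed, we can take $p=0$ for $x\le1$, and otherwise the decay exponent of the piece preceding the one that contains $x$.

Let $c_*=\min(\tau_0,\Delta^{-L})$, $\chi=\eps/4$ and $\beta=\gamma+2\eps$. For words of length $T$, put $c_u=c_*$ if $u\in Y$ and $c_u=0$ otherwise. For shorter words put
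$$c_u=\max\big(\sqrt{c_{u0}c_{u1}},\ \chi c_{u0},\ \chi c_{u1}\big).$$
Every $c_u$ is either $0$ or lies between $\chi^Tc_*$ and $c_*$.

\medskip\noindent
{\bf Claim:} If $|u|=T-d$ and $0<x\le2^{T+1}$, then $\Lambda_u(x)\ge c_u2^{-\beta d}g(x/2^d)$.

\noindent
{\bf Proof of claim:} The case $d=0$ holds by the choice of $c_*$. For $d\ge1$, put $\tau_b=c_{ub}2^{-\beta(d-1)}g(x/2^{d-1})\le\tau_0$, and take $p$ from (\ref{slope}) at the point $x/2^{d-1}$. By induction, $\Lambda_{ub}(y)\ge\tau_b(x/y)^p$ on $[x/\Delta,x]$. If $\tau_b\neq0$, then $\tau_b\ge2^{-O(T)}\ge1/(\tau_0M)$. So Lemma~\ref{stable}, (\ref{step}) and (\ref{slope}) give
$$\Lambda_u(x)\ge\frac{2^{-\eps}}{\kappa(p)}\sqrt{\tau_0'\tau_1'}\ge\frac{2^{-2\eps}}{2^p\kappa(p)}\sqrt{c_{u0}c_{u1}}\;2^{-\beta(d-1)}g(x/2^d),$$
where $\tau_0',\tau_1'$ denote the two values of $\tau_b$. The last fraction is at least $2^{-\beta}$ by (\ref{gamma}). The second inequality in (\ref{step}) gives $\Lambda_u(x)\ge\eps\tau_b/2\ge\chi c_{ub}2^{-\beta d}g(x/2^d)$. Together these prove the claim. \qed

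It remains to bound the value $c_\circ$ of $c_u$ at the empty word. Suppose that $c_{u0}\ge c_{u1}$ and $c_{u0}>0$. Then $c_u=\sqrt{c_{u0}c'}$, where $c'=\max(c_{u1},\chi^2c_{u0})$. So for every $\theta>0$,
$$\frac{c_{u0}^\theta+c_{u1}^\theta}2\le\frac{c_{u0}^\theta+c'^{\,\theta}}2\le c_u^\theta\cosh(\theta\ln\chi)\le c_u^\theta\, e^{\theta^2\ln^2\chi/2}.$$
The outer inequality holds in the other cases by symmetry or trivially. Iterating it gives $c_\circ^\theta\ge(\eps^2/2)\,c_*^\theta\, e^{-T\theta^2\ln^2\chi/2}$. With $\theta=T^{-1/2}$ we get $c_\circ\ge2^{-O(\sqrt T)}$.

By the claim at $x=2^{T+1}$, the probability of the event in the lemma is at least $1-\exp(-c_\circ2^{-\beta T}g(2))$. This exceeds $2^{-(\beta+\eps)T}$ for large $T$. \qed
\end{proof}

\subsection{Passing every test}
There are doubly exponentially many tests, so a union bound over independent copies of $F_T$ would cost an extra factor of about $2^T$ in weight. We pay this factor only once in $L$ layers. The layers amplify one another, much as in Valiant's monotone formula for majority~\cite{Valiant}. Put $K=2^T$.

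\begin{lemma}
\label{library}
If $T$ is large, there is a list of $2^{T^4}$ templates of depth $T$, each of weight at most $2^{(\gamma+6\eps)T}$, with the following property. For every test of depth $T$ and density at least $\eps^2/2$, all but at most $K$ entries of the list have strength at least $2K$.
\end{lemma}
\begin{proof}
Take the union of $\lceil T^52^{(\gamma+3\eps)T}\rceil$ independent copies of $F_T$. By Lemma~\ref{onetest}, its strength on a given test of the required density is below $2K$ with probability at most $e^{-T^5}$. Since $1+2\eps<2^{3\eps}$, its expected weight is at most $\frac122^{(\gamma+6\eps)T}$. Conditioning on weight at most $2^{(\gamma+6\eps)T}$ therefore at most doubles the probability of low strength.

Draw the entries independently from this conditional distribution. There are at most $(2M)^K$ tests. So the probability that some test has $K$ entries of low strength is at most $\big(2M\cdot2^{T^4}\cdot2e^{-T^5}\big)^K<1$. \qed
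\end{proof}

To {\em fill} a template, we assign to each slot a template of some common depth, and replace each set of slots by the union of the assigned templates. The filled template accepts exactly when the original does, if a pair is declared open when the template in its slot accepts at its word.

Take $2K+1$ entries of the list, fill each of their slots with a further entry, and continue until there are $L$ layers. An entry has at most $M^T2^T$ slots, so for large $T$ we need never use an entry twice. Let $F$ be the union of the $2K+1$ resulting templates. It has depth $D=LT$ and weight at most $(2K+1)2^{(\gamma+6\eps)D}\le2^{(\gamma+8\eps)D}$. Call the slots of $F$ the {\em objects of layer $0$}. Call the filled entries of depth $iT$ the {\em objects of layer $i$}.

Consider a test of depth $D$ and density at least $\eps/2$. Call a word of length $D$ {\em good} if it lies in $Y$. For $i\ge1$, call a word $u$ of length $D-iT$ good if $uy$ is good for at least an $\eps^2/2$ fraction of the words $y\in\{0,1\}^T$. By induction on $i$, if such a word is not good, then less than an $i\eps^2/2$ fraction of its extensions to length $D$ lie in $Y$. Hence the empty word is good.

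We claim that at a good word $u$ of length $D-iT$, at most $2K$ objects of layer $i$ fail to accept. For $i=0$ none fails. For $i\ge1$, consider the test of depth $T$ formed by the residues below $u$ and the words $y$ with $uy$ good. By induction, at most $2K\cdot2^T=2K^2$ pairs of an object of layer $i-1$ and such a word $y$ are closed. By Lemmas~\ref{strength} and~\ref{library}, all but $K$ of the failing objects of layer $i$ contain at least $2K$ of these pairs each. Different objects contain different pairs, so at most $K+K$ objects fail.

In particular, one of the $2K+1$ objects of layer $L$ accepts at the empty word. We have proved

\begin{theorem}
\label{templatethm}
Let $\eps=1/L$ for an integer $L\ge10$. For arbitrarily large $D$, there are a modulus $M$ and a template of depth $D$ and weight at most $2^{(\gamma+8\eps)D}$ that passes every test of density at least $\eps/2$.
\end{theorem}

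\section{Universal trees from templates}
\label{upper}
Fix $\eps$, $D$, $M$ and a template $F^*$ as in Theorem~\ref{templatethm}. We take $D$ so large that $(2/e)^D\le1/4$ and $(e/4)^{\eps D}\le1/4$. Let $s$ be a real parameter, large in terms of all these. In this section $O(\cdot)$ and $o(\cdot)$ refer to $s\to\infty$, uniformly in all other variables.

For real $w>0$ and $h\ge0$, we construct a tree $W(w,h)$ that contains every tree of height $h$ with fewer than $w$ leaves. It is defined in terms of trees $W(w',\cdot)$ with $w'\le0.6w$, and all proofs below use induction on this recursion. The tree $W(w,h)$ is empty for $w\le1$, and $W(w,0)$ is a single leaf for $w>1$.

\subsection{Trees that do not split evenly}
A {\em cut} of $t$ on level $\ell$ is a pair $(A,B)$ of nonempty trees such that $AB$ is the subtree at some node on level $\ell$. The following is the halving argument of~\cite{JL}, stated for an arbitrary family.

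\begin{lemma}
\label{path}
Let $\mathcal P$ be a family of nonempty trees, and suppose that no cut of $t$ has both parts in $\mathcal P$. Then $t$ has a root-to-leaf path on which the subtree at each internal node has the form $E[t']E'$, where $t'$ is the subtree at the next node and $E,E'\notin\mathcal P$.
\end{lemma}
\begin{proof}
At each node, move to the first child that together with its left siblings forms a tree in $\mathcal P$. If there is none, move to the last child. Then $E\notin\mathcal P$ by this choice, and $E'\notin\mathcal P$ by the assumption on cuts. \qed
\end{proof}

Given trees $X_\ell$ of height $\ell$ for $\ell\ge1$, the {\em spine with sides $X_\ell$} is defined by letting $S_0$ be a leaf and $S_\ell=X_\ell[S_{\ell-1}]X_\ell$. If each $X_\ell$ contains all trees of its height outside $\mathcal P$, then the spine contains every tree $t$ as in Lemma~\ref{path}.

For $1<w\le2^{D+2}$ we follow~\cite{JL}, and let $W(w,h)$ be the spine with sides $W(w/2,\ell)$. This is correct because no tree with fewer than $w$ leaves has a cut with two parts of at least $w/2$ leaves.

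From now on let $w>2^{D+2}$, and put
$$w_d=2^{d-D}w,\qquad c^-=(1-D/s)\,w_0,\qquad c^+=(1+\eps D/s)\,w_0.$$
Call a tree {\em $0$-rich} if it has at least $c^-$ leaves. Call it {\em $d$-rich} if it has a cut whose two parts are $(d-1)$-rich. Let $G_0(h)=W(c^-,h)$, and let $G_d(h)$ be the spine of height $h$ with sides $G_{d-1}(\ell)$. By induction, $G_d(h)$ contains every tree of height $h$ that is not $d$-rich.

\subsection{Trees that split evenly}
For a template $F$ of depth $d\le D$ we define a tree $R(F,h)$ of height $h$. If $d=0$, it is $W(c^+,h)$, or the empty tree when $F$ has no slots.

Let $d\ge1$ and $v=w_d$. For a tree $X$ of height $\ell-1$, put
$$\langle X\rangle=W(0.3v,\ell)\,[X]\,W(0.3v,\ell).$$
We call the two outer trees {\em paddings}, and write $\langle X\rangle^i$ for the $i$-fold iterate.

To {\em place a block on level $j\ge M$}, assign its $i$-th internal node to level $j-i$, and its leaves to level $j-M$. For a node $\beta$ assigned to level $\ell$, define $B_\ell(\beta)$ as follows. If $\beta$ is a leaf with template $F'$, it is $R(F',\ell)$. If $\beta$ has children $\beta_0$ and $\beta_1$, it is $B_\ell(\beta_0)B_\ell(\beta_1)$. On higher levels put $B_{\ell+i}(\beta)=\langle B_\ell(\beta)\rangle^i$. Note that $B_i(\beta')\preceq B_i(\beta)$ for every descendant $\beta'$ of $\beta$. The placed block is $B_j$ of the root.

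Let $H_0$ be a leaf, and let $H_\ell=X_\ell\,\langle H_{\ell-1}\rangle\,X'_\ell$ for $1\le\ell\le h$. Here $X_\ell$ is the concatenation of
\begin{itemize}
\item
$R(F',\ell)$ for the template $F'$ of each wing with side $0$ and residue $\ell\bmod M$,
\item
each block with residue $\ell\bmod M$, placed on level $\ell$, if $\ell\ge M$, and
\item
one copy of $W(0.6v,\ell)$, if $\ell\le M$ or $\ell>h-M$.
\end{itemize}
The tree $X'_\ell$ is the concatenation of the trees $R(F',\ell)$ for the wings with side $1$ and residue $\ell\bmod M$. We set $R(F,h)=H_h$. Finally, for $h\ge1$ we define
$$W(w,h)=G_D(h)\,R(F^*,h).$$

We use two facts about paddings. Let $A$ have height $j$, and let $X$ have height $i\le j$.
\begin{enumerate}
\item[(a)]
If a subtree of $A$ on level $i$ embeds in $X$, and fewer than $0.3v$ leaves of $A$ lie outside it, then $A\preceq\langle X\rangle^{j-i}$.
\item[(b)]
If $|A|<0.6v$ and every subtree of $A$ on level $i$ embeds in $X$, then $A\preceq\langle X\rangle^{j-i}$.
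\end{enumerate}
For (a), follow the path to that subtree and put everything beside the path into the paddings. For (b), do the same along the path given by Lemma~\ref{path} for the family of trees with at least $0.3v$ leaves. Taking $i=0$ in (b), we see that every tree of height $\ell\ge1$ with fewer than $0.6v$ leaves embeds in $\langle H_{\ell-1}\rangle$, and hence in $H_\ell$.

\begin{lemma}
\label{universal}
If $s$ is large, every tree $t$ of height $h$ with $|t|<w$ embeds in $W(w,h)$.
\end{lemma}
\begin{proof}
We may assume that $t$ is $D$-rich, as otherwise it embeds in $G_D(h)$. Then there are trees $t_u$ for the words $u$ of length at most $D$, starting from $t$ at the empty word, with the following properties. Each $t_u$ is $(D-|u|)$-rich. For $|u|<D$, the pair $(t_{u0},t_{u1})$ is a cut of $t_u$, say on level $\ell(u)$.

The trees $t_u$ with $|u|=D-d$ have disjoint sets of leaves, and each has at least $(1-D/s)w_d$ of them. Since $|t|<w$, each has $(1+o(1))w_d$ leaves. So for $d\ge1$ and large $s$, both parts of the cut of $t_u$ have fewer than $0.6w_d$ leaves, and fewer than $0.3w_d$ leaves of $t_u$ lie outside the cut.

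Let $\rho(u)=\ell(u)\bmod M$, and let $Y$ be the set of words $u$ of length $D$ with $|t_u|<c^+$. This is a test. If its density is $\sigma$, then
$$w>|t|\ge2^D\big(\sigma c^-+(1-\sigma)c^+\big)=w\Big(1+\frac Ds\big(\eps(1-\sigma)-\sigma\big)\Big).$$
Hence $\sigma>\eps/(1+\eps)\ge\eps/2$, and $F^*$ passes the test. The lemma now follows from the next claim, applied at the empty word.

\medskip\noindent
{\bf Claim:} If a template $F$ of depth $d=D-|u|$ accepts at $u$, then every subtree $t'$ of $t_u$ embeds in $R(F,h')$, where $h'$ is the height of $t'$.

\noindent
{\bf Proof of claim:} If $d=0$, then $|t'|<c^+$ and $F$ has a slot, so the claim holds. Let $d\ge1$, $v=w_d$ and $\ell=\ell(u)$, and let $H_0,\dots,H_{h'}$ be the trees that define $R(F,h')$.

If $t'$ does not contain the node of the cut, then $|t'|<0.6v$ and $t'\preceq H_{h'}$. Otherwise, by (a), it suffices to find a level $j$ with $\ell\le j\le h'$ such that the subtree of $t'$ on level $j$ containing the cut embeds in $H_j$. There are three cases.

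If $\ell\le M$ or $\ell>h'-M$, then $t_{u0}\preceq W(0.6v,\ell)\preceq X_\ell$ and $t_{u1}\preceq\langle H_{\ell-1}\rangle$. So $j=\ell$ works.

If $F$ accepts through a wing with side $b$, then by induction $t_{ub}$ embeds in the tree of that wing on level $\ell$. The other part of the cut embeds in $\langle H_{\ell-1}\rangle$, and the two lie in the right order. Again $j=\ell$ works.

In the remaining case $M<\ell\le h'-M$, and $F$ accepts through the $i$-th internal node $\beta$ of a block. This block is placed on level $j=\ell+i$, which assigns $\beta$ to level $\ell$. For $b=0,1$, some leaf below the child $\beta_b$ has a template $F'$ that accepts at $ub$. By induction, every subtree of $t_{ub}$ on level $j-M$ embeds in $R(F',j-M)$. By (b), $t_{ub}\preceq B_\ell(\beta_b)$. Hence $t_{u0}t_{u1}\preceq B_\ell(\beta)$. By (a), the subtree on level $j$ embeds in $B_j(\beta)\preceq X_j\preceq H_j$. \qed
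\end{proof}

\subsection{Counting the leaves}
Put $\alpha=\gamma+10\eps$, $q=2^{-\alpha}$, $z=2^{\alpha-s}$ and $\lambda=1/(1-z)$. We will use
\begin{equation}
\label{sums}
2^{-s}/z=q<1,\qquad\sum_{\ell\le h}\lambda^\ell\le\frac{\lambda^h}z,\qquad
\sum_{\ell\le h,\ \ell\equiv\rho\ (\mathrm{mod}\ M)}\lambda^\ell\le(1+o(1))\frac{\lambda^h}{Mz}.
\end{equation}
The last bound holds because $1-\lambda^{-M}=(1+o(1))Mz$.

\begin{lemma}
\label{size}
If $s$ is large, then $|W(w,h)|\le A_0w^s\lambda^h$ for all $w$ and $h$, where $A_0=2^{D+2}$.
\end{lemma}
\begin{proof}
For $w\le2^i$ with $i\le D+2$, induction on $i$ and (\ref{sums}) give $|W(w,h)|\le(2^i-1)w^s\lambda^h$. Now let $w>2^{D+2}$, and assume the lemma for all $w'\le0.6w$. We show by induction on $d$ that
\begin{align}
|G_d(h)|&\le A_0w_d^s\lambda^h\big((2q)^de^{-D}+o(1)\big),\label{G}\\
|R(F,h)|&\le A_0w_d^s\lambda^h\big(\wt(F)\,q^de^{\eps D}+o(1)\big),\label{R}
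\end{align}
where $F$ is any of the finitely many templates of depth $d$ that occur in $F^*$. For $d=0$, these follow from $(c^-)^s\le e^{-D}w_0^s$ and $(c^+)^s\le e^{\eps D}w_0^s$.

Let $d\ge1$, and measure sizes in units of $A_0w_d^s\lambda^h$. The leaf at the end of a spine contributes $o(1)$, since $w_d>8$. Passing from $w_{d-1}$ to $w_d$ gives a factor $2^{-s}$, and summing over two sides and all levels gives a factor $2/z$. This proves (\ref{G}).

In $R(F,h)$, each level brings $O(1)$ paddings, none higher than that level. Together they contribute $O(0.3^s/z)=O(0.6^s)$. The at most $2M$ copies of $W(0.6w_d,\cdot)$ also contribute $O(0.6^s)$. Each template $F'$ of a wing or block leaf is used only on the levels of one residue class. By (\ref{sums}) and induction, it contributes at most $\wt(F')\,q^de^{\eps D}/M+o(1)$. The weights of these templates sum to $M\wt(F)$, which proves (\ref{R}).

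For $d=D$ we have $w_D=w$ and $(2q)^De^{-D}\le(2/e)^D\le1/4$. Also
$$\wt(F^*)\,q^De^{\eps D}\le(e/4)^{\eps D}\le1/4.$$
So $|W(w,h)|\le(1/2+o(1))A_0w^s\lambda^h$. \qed
\end{proof}

Given $n$ and $h$, choose $s=\alpha+\lg(1+h/\lg n)$. This is as large as we need if $h\ge C\lg n$ for a suitable $C$. Then $\lambda=1+(\lg n)/h$, and so $\lambda^h\le e^{\lg n}$. Lemmas~\ref{universal} and~\ref{size} apply to every $w>n$, so
$$\opt(n,h)\le A_0n^s\lambda^h\le A_0n^\alpha\Big(e\Big(1+\frac h{\lg n}\Big)\Big)^{\lg n}\le A_0\,n^\alpha e^{(\lg n)/C}\,Q(n,h).$$
Since $\alpha$ can be made arbitrarily close to $\gamma$, combining this with Theorem~\ref{lowerthm} gives our main result.

\begin{theorem}
\label{main}
For every $\eps>0$ there is a $C$ such that, whenever $n\ge C$ and $h\ge C\lg n$,
$$\frac{n^{\gamma-\eps}}{h^4}\Big(\frac{eh}{\lg n}\Big)^{\lg n}\ \le\ \opt(n,h)\ \le\ n^{\gamma+\eps}\Big(\frac{eh}{\lg n}\Big)^{\lg n}.$$
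In particular, $\opt(n,h)=n^{\gamma+o(1)}(eh/\lg n)^{\lg n}$ if $h=\omega(\lg n)$ and $h=n^{o(1)}$.
\end{theorem}

\section{Conclusions}
\label{concl}
We have determined the size of the smallest universal ordered trees up to a factor $n^{o(1)}$, for all heights that are superlogarithmic and subpolynomial in $n$. The harmonic count of~\cite{LMR} is exact for unordered trees, and the order of siblings costs a further factor $n^{\gamma+o(1)}$ over the binomial lower bound of~\cite{Fij,CDFJLP}. By the equivalence proved in~\cite{CDFJLP}, the same estimate holds for the smallest strong separating safety automata for games with $n$ vertices and $2h$ priorities. Running the value iteration of~\cite{Fij} on our trees lowers its bound on the number of lifts by a factor $n^{1-\gamma-o(1)}$.

The construction is not practical. For each $\eps$ it is a deterministic recursion from one finite template, but that template is obtained by the probabilistic method and is very large. An explicit template of modest size and nearly optimal weight would be interesting.

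Two ranges of the height remain open. When $h$ is a fixed power of $n$, the factor $h^4$ in Theorem~\ref{main} is significant, and the position of $n$ between consecutive powers of two starts to matter. When $h=c\lg n$, the optimum is polynomial in $n$. Theorem~\ref{main} gives its degree as $\lg(ec)+\gamma$ up to an error that vanishes as $c$ grows, but we do not know the degree for any fixed $c$.

\end{document}
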